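\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{{\large ON A PROCESSOR SHARING QUEUE WITH UNEQUAL WEIGHTS:\\
THE KIM--KIM CONJECTURE AND INSENSITIVE BOUNDS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the $M/G/1$ queue under discriminatory processor sharing, where each job is served at a rate proportional to the weight of its class. Kim and Kim conjectured in 2006 that, for exponential service times, the mean sojourn time decreases whenever the weights are tilted further toward the classes with short jobs. We prove this for any number of classes and any stable load. It follows from a stronger result: if the service times have increasing mean residual life, then raising one weight lengthens the mean sojourn time of jobs of every size in every other class. One class with Erlang service times can make this stronger result fail. For arbitrary service times we show that all moments of the queue lengths lie within explicit factors of their values under ordinary processor sharing. The queue lengths therefore have geometrically bounded tails, and we obtain the sojourn time asymptotics of a regularly varying class with no condition on the other classes except stability.
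\end{abstract}

\section{Introduction}

Discriminatory processor sharing (DPS) is the discipline in which all jobs are served at once, at rates proportional to weights attached to their classes. It goes back to Kleinrock \cite{KL}. If the weights are $g_1,\ldots,g_K$ and $n_j$ jobs of class $j$ are present, each job of class $k$ is served at rate $g_k/\sum_j g_jn_j$. Equal weights give ordinary processor sharing (PS), and widely separated weights approach preemptive priorities. DPS is a standard model for weighted round-robin scheduling and for bandwidth sharing among unequal flows; see the survey \cite{AAA}. Our subject is the way in which its performance depends on the weights.

With Poisson arrivals the PS queue length is geometric, whatever the service time distribution. Unequal weights destroy this insensitivity. Fayolle, Mitrani and Iasnogorodski \cite{FMI} derived integro-differential equations for the conditional mean sojourn times and analyzed them by transform methods. For exponential service times with rates $\mu_k$ and class loads $\rho_k$, they showed that the mean sojourn times $\overline T_k$ satisfy
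\begin{equation}\label{FMIeq}
\overline T_k=\frac{1}{\mu_k}+\sum_{j=1}^K\rho_j\,\frac{\mu_jg_j}{\mu_jg_j+\mu_kg_k}\,\big(\overline T_j+\overline T_k\big).
\end{equation}
Rege and Sengupta \cite{RS} obtained linear equations for the higher moments of the queue lengths in the exponential case.

Number the classes so that $\mu_1\ge\cdots\ge\mu_K$. Kim and Kim \cite{KK} showed that nonincreasing weights give an overall mean sojourn time no larger than that of PS (see also \cite{AABN}). They conjectured that the improvement is monotone: if $g$ and $\wt g$ are nonincreasing weight vectors and
\begin{equation}\label{tilt}
\frac{\wt g_k}{\wt g_{k+1}}\ge\frac{g_k}{g_{k+1}},\qquad k=1,\ldots,K-1,
\end{equation}
then the overall mean sojourn time under $\wt g$ is at most that under $g$. Osipova \cite{OS} proved this when $\mu_{k+1}/\mu_k\le1-\rho$ for all $k$, where $\rho$ is the total load. Verloop, Ayesta and Borst \cite{VAB} treated two classes by comparing workloads along sample paths, and Verloop, Ayesta and N\'u\~nez-Queija \cite{VAN} proved monotonicity in the heavy-traffic limit. To our knowledge the general case has remained open.

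One difficulty is that promoting a class can help a job of another class. Suppose that a class 1 job of size 3 and a class 2 job of size 10 arrive at time 0, and that a class 2 job of size 1 arrives at time 4. The last job has sojourn time 3 under the weights $(1,1)$, but only 2 under the weights $(3,1)$.

A second question is how much of the insensitivity of PS survives. Bonald and Prouti\`ere \cite{BP} gave insensitive stochastic bounds, but for DPS their upper bound needs a load condition stronger than $\rho<1$. Avrachenkov, Ayesta, Brown and N\'u\~nez-Queija \cite{AABN} showed that the mean queue lengths are finite for all $\rho<1$. For PS with a regularly varying service time $B$, Zwart and Boxma \cite{ZB} proved that the sojourn time exceeds $t$ with probability asymptotic to $\Prob[B>(1-\rho)t]$. Borst, van Ooteghem and Zwart \cite{BOZ} extended this to DPS, even with renewal arrivals, under additional assumptions on the service times. Their method avoids the queue length distribution, for which we know of no earlier geometric bound valid for all service times and all stable loads.

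We approach both questions with the device that Zhen, van Leeuwaarden and Knessl \cite{ZLK} used to solve a single-class PS queue with balking. They multiply the equation for the sojourn time by $n+1$, the number of jobs sharing the server. The coefficients become linear in $n$, so that the generating function solves a first order equation and the first two conditional moments are polynomials in $n$. We multiply the generator of the DPS queue by the total weight of the jobs present. Its coefficients again become linear in the state, and the moment equations close. Probabilistically, this is the time change to a branching process found in Yashkov \cite{YA} and Grishechkin \cite{GR}. From the closed equations we obtain:
\begin{itemize}
\item[(i)] A representation of the conditional mean sojourn time in terms of two independent geometric sums.
\item[(ii)] Its monotonicity in each weight when the service times have increasing mean residual life, a proof of the Kim--Kim conjecture, and a counterexample to the former for Erlang service times.
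\item[(iii)] Insensitive bounds on all moments of the queue lengths and conditional sojourn times for every $\rho<1$, and the resulting tail asymptotics.
\end{itemize}

\subsection{Equivalence with weighted random order of service}

The monotonicity results also apply to the non-preemptive $M/G/1$ queue in which the next job is drawn from those waiting with probability proportional to its weight. Let class $j$ have arrival rate $\lambda_j$, service time $B_j$ and load $\rho_j$. Assume that $\rho<1$ and $D_0=\frac12\sum_j\lambda_j\E B_j^2<\infty$. The following relation is a restatement of a result of Haviv and van der Wal \cite{HW}.

\begin{proposition}\label{prop}
The mean waiting time $D_k$ of class $k$ equals the mean sojourn time of class $k$ in the DPS queue with the same weights and class loads, in which all service times are exponential with mean $D_0$.
\end{proposition}

\begin{proof}
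It is shown in \cite{HW} that
\[
D_k=D_0+\sum_j\rho_j\,p_{kj}\,(D_j+D_k),\qquad p_{kj}=\frac{g_j}{g_j+g_k}.
\]
This is \eqref{FMIeq} with $\mu_k=1/D_0$. Since $p_{kj}+p_{jk}=1$, the difference $d$ of two solutions satisfies
\[
\sum_k\rho_k|d_k|\le\sum_{j,k}\rho_j\rho_k\,p_{kj}\big(|d_j|+|d_k|\big)=\rho\sum_k\rho_k|d_k|.
\]
Hence $d=0$.
\end{proof}

\section{Problem statement and summary of results}

Jobs of class $j\in\{1,\ldots,K\}$ arrive in a Poisson stream of rate $\lambda_j>0$, have weight $g_j>0$, and have sizes distributed as $B_j>0$. All streams and sizes are independent, and the server has unit speed. We put $\rho_j=\lambda_j\E B_j$ and assume throughout that $\rho=\sum_j\rho_j<1$. The queue is then regenerative, with cycles of finite mean. We denote by $N_j$ the stationary number of class $j$ jobs, and by $g_{\min}$ and $g_{\max}$ the smallest and largest weights. Multiplying all weights by the same constant does not change the queue.

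Let $\mathcal V_k(x)$ be the time that a tagged class $k$ job, arriving in steady state, needs to receive $x$ units of service. The discipline does not use the job sizes, so we may define $\mathcal V_k(x)$ for all $x$ at once by giving the tagged job infinite size. The unconditional sojourn time is $\mathcal V_k=\mathcal V_k(B_k)$, with $B_k$ independent of the process $\mathcal V_k(\cdot)$. We write
\[
T_k(x)=\E\,\mathcal V_k(x),\qquad \overline T_k=\E\,\mathcal V_k.
\]
A tilde marks a quantity computed with a second weight vector $\wt g$, for the same arrival rates and service times.

We need the two functions
\begin{align}
f(u)&=\sum_j\lambda_jg_j\,\Prob[B_j>g_ju],\qquad u\ge0,\label{fdef}\\
\gamma(u)&=\sum_j\lambda_jg_j\,\E\big(B_j-g_j|u|\big)^+,\qquad u\in\mathbb R.\label{gdef}
\end{align}
Both are bounded, and $f$ has integral $\rho$. Let $G$ be geometric, with $\Prob[G=n]=(1-\rho)\rho^n$ for $n\ge0$. Let $X$ be the sum of $G$ independent variables with density $f/\rho$, and let $X'$ be an independent copy of $X$.

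\begin{theorem}\label{th1}
For arbitrary service time distributions,
\begin{equation}\label{mean}
T_k(x)=\frac{\E(x-g_kX)^+}{1-\rho}+\frac{1}{(1-\rho)^2}\int_0^{x/g_k}\E\,\gamma(u+X-X')\,du.
\end{equation}
\end{theorem}

The function $T_k(x)$ was already characterized in \cite{FMI}. What we use from \eqref{mean} is its form: the second term measures how concentrated the symmetric variable $X-X'$ is near zero.

A service time $B$ has \emph{increasing mean residual life} (IMRL) if its support is unbounded and $\E[B-y\,|\,B>y]$ is nondecreasing in $y\ge0$. Equivalently, $\E(B-y)^+$ is positive and log-convex in $y\ge0$. This holds for every distribution with finite mean and nonincreasing hazard rate. Examples are the exponential, hyperexponential and Pareto (Lomax) distributions, and the gamma and Weibull distributions with shape parameter at most one.

\begin{theorem}\label{th2}
Let all service times be IMRL, and let $\wt g$ not be proportional to $g$. If
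\[
\frac{\wt g_k}{g_k}=\min_j\frac{\wt g_j}{g_j},
\]
then $\wt T_k(x)>T_k(x)$ for all $x>0$. In particular, $T_k(x)$ is strictly increasing in $g_j$ for every $j\ne k$, and strictly decreasing in $g_k$.
\end{theorem}

It follows that for IMRL service times the vector $(\overline T_1,\ldots,\overline T_K)$ determines the weights up to a common factor. We next charge a holding cost $c_k>0$ per unit time for each class $k$ job.

\begin{theorem}\label{th3}
Let $g$ and $\wt g$ be any two weight vectors satisfying \eqref{tilt}. Then
\begin{equation}\label{cost}
\sum_kc_k\,\E\wt N_k\le\sum_kc_k\,\E N_k
\end{equation}
in each of the following cases.
\begin{enumerate}
\item The service times are exponential and $c_1\mu_1\ge\cdots\ge c_K\mu_K$. The inequality is then strict, unless $c_1\mu_1=c_K\mu_K$ or $\wt g$ is proportional to $g$.
\item More generally, the service times are IMRL with finite second moments and hazard rate functions $h_k$, and there are constants $\theta_k$ such that
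\begin{equation}\label{haz}
c_kh_k(x)\ge\theta_k\ge c_{k+1}h_{k+1}(x),\qquad x>0,\quad 1\le k<K.
\end{equation}
\end{enumerate}
\end{theorem}

By Little's law, case 1 with $c_k\equiv1$ proves the conjecture of Kim and Kim. The assumption that the weight vectors are nonincreasing is not needed. We may also apply case 1, with costs $c_k/\E B_k$, to the exponential queue in Proposition \ref{prop}. This shows that under weighted random order of service, the change \eqref{tilt} cannot increase $\sum_kc_k\lambda_kD_k$ if $c_k/\E B_k$ is nonincreasing in $k$. That conclusion holds for all service times with finite variance.

The IMRL assumption cannot be dropped from Theorem \ref{th2}, even for two classes.

\begin{theorem}\label{th4}
Let $K=2$. Let class $2$ have weight $1$, any arrival rate $\lambda_2\in(0,1/2)$, and the Erlang distribution $\Prob[B_2>y]=(1+y)e^{-y}$. There exist an exponential class $1$ with $\rho_1+\rho_2<1$, a weight $g_1$ and a size $x>0$, such that doubling $g_1$ strictly decreases $T_2(x)$.
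\end{theorem}

We now return to arbitrary service times. Let $N_1^0,\ldots,N_K^0$ be the queue lengths under PS. Their law depends only on the class loads (see Kelly \cite{KE}):
\begin{equation}\label{PS}
\E\prod_jz_j^{N_j^0}=\frac{1-\rho}{1-\sum_j\rho_jz_j}.
\end{equation}

\begin{theorem}\label{th5}
The following bounds hold for arbitrary service time distributions.
\begin{enumerate}
\item For nonnegative integers $n_1,\ldots,n_K$ with sum $n$,
\begin{equation}\label{momN}
g_{\min}^n\,\E\prod_j(N_j^0)^{n_j}\le\E\prod_j(g_jN_j)^{n_j}\le g_{\max}^n\,\E\prod_j(N_j^0)^{n_j}.
\end{equation}
\item For all $x>0$ and all integers $n\ge1$,
\begin{equation}\label{momV}
\Big(\frac{g_{\min}}{g_k}\,\frac{x}{1-\rho}\Big)^n\le\E\,\mathcal V_k(x)^n\le\Big(\frac{g_{\max}}{g_k}\,x\Big)^n\,\E(G+1)^n.
\end{equation}
\end{enumerate}
\end{theorem}

Thus each queue length moment of the class with the largest weight is at most its PS value, and the reverse holds for the class with the smallest weight. Summing the exponential series in \eqref{momN} gives, for $s_j\ge0$,
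\begin{equation}\label{mgf}
\E\exp\Big(\sum_js_jg_jN_j\Big)\le\frac{1-\rho}{1-\sum_j\rho_j\,e^{s_jg_{\max}}}
\end{equation}
whenever the denominator is positive. The queue lengths therefore have geometrically bounded tails at every stable load, uniformly over the service time distributions. From \eqref{momV} we also see that $\E\,\mathcal V_k^n$ is finite if and only if $\E B_k^n$ is finite.

\begin{theorem}\label{th6}
If $\Prob[B_k>t]$ is regularly varying at infinity, then
\begin{equation}\label{tail}
\Prob[\mathcal V_k>t]\sim\Prob[B_k>(1-\rho)t],\qquad t\to\infty.
\end{equation}
\end{theorem}

Here the other classes may have heavier tails than class $k$, and no class needs a finite moment of order greater than one.

\section{Derivations of the moment bounds and the exact representation}

We first prove Theorem \ref{th5}. Define the \emph{span} of a job as its size divided by its weight, and put
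\[
\pi_j(dL)=\lambda_jg_j\,\Prob[B_j/g_j\in dL].
\]
Then $f(u)=\sum_j\pi_j((u,\infty))$ and $\int L\,\pi_j(dL)=\rho_j$. We keep these measures fixed and embed our queue in a family of queues. For $w\in(0,\infty)^K$, let $\mathcal S(w)$ be the DPS queue with weights $w$ in which class $j$ jobs with span in $dL$, and hence with size $w_jL$, arrive at rate $\pi_j(dL)/w_j$. Every $\mathcal S(w)$ has class loads $\rho_j$. The original queue is $\mathcal S(g)$, and $\mathcal S(\alpha,\ldots,\alpha)$ is a PS queue.

Let $Z$ be the total weight of the jobs present in $\mathcal S(w)$. During a busy period we measure time by the \emph{virtual time} $u$, defined by $dt=Z\,du$. This multiplies the generator by $Z$. A class $j$ job receives service $w_j\,du$, so it stays for a virtual time equal to its span. All arrival rates are multiplied by $Z$, which is a sum over the jobs present. We declare each arrival to be the child of one of these jobs, chosen with probability proportional to its weight. In virtual time the jobs then reproduce independently of one another, as in \cite{GR}. A busy period is the \emph{family} of the job that starts it, that is, this job and all its descendants.

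Let $\mathbb N$ denote the expectation for a family founded at virtual time $0$, summed over the class $j$ of the founder and integrated over its span against $\pi_j(dL)/w_j$. While a class $j$ job is present, the families founded by its children form a Poisson process with intensity $w_j\,dv\otimes\mathbb N$. The number of births in a family up to virtual time $u$ is dominated by a Yule process, so it has finite moments of all orders. If $\Lambda$ is the total arrival rate, a regeneration cycle has mean length $1/(\Lambda(1-\rho))$. Hence every nonnegative function $\Phi$ of the state that vanishes on the empty state has stationary mean
\begin{equation}\label{cycle}
\E\,\Phi=(1-\rho)\int_0^\infty\mathbb N\big[Z(u)\,\Phi(u)\big]\,du.
\end{equation}

We extend $f$ by zero to $u<0$, identify functions with the measures of which they are densities, and set
\begin{equation}\label{Udef}
U=\sum_{n\ge0}f^{*n}=\delta+q,\qquad W(u)=U([0,u]).
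\end{equation}
Here $\delta$ is the unit mass at $0$ and $q=U*f$. The law of $X$ is $(1-\rho)U$. None of these objects depends on $w$.

A \emph{score} is a measurable function $a(j,L,s)\ge0$ of the class, the span and the virtual time $s$ since birth, which is bounded when $s$ is bounded. For a family, let
\[
Y_a(u)=\sum w_j\,a(j,L,u-b),
\]
where the sum runs over its jobs with birth time $b\le u$. A \emph{form of degree $d$} is a homogeneous polynomial of degree $d$ in $w$ with coefficients in $[0,\infty]$. We claim that for any scores $a_1,\ldots,a_n$ and any nonempty $A\subset\{1,\ldots,n\}$,
\begin{equation}\label{claim}
m_A(u):=\mathbb N\prod_{i\in A}Y_{a_i}(u)\quad\text{is a form of degree }|A|-1,
\end{equation}
with coefficients measurable in $u$.

To see this, condition on the class $j$ and span $L$ of the founder. Each $Y_{a_i}(u)$ is then the constant $w_j\,a_i(j,L,u)$ plus a sum over the Poisson process of subfamilies. By the formula for the cumulants of Poisson sums, the joint cumulant of the variables indexed by a nonempty set $C$ is $w_j\kappa_C$, where
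\[
\kappa_C=\int_0^{\min(L,u)}m_C(u-v)\,dv+
\begin{cases}a_i(j,L,u),&C=\{i\},\\0,&|C|\ge2.\end{cases}
\]
Expressing moments through cumulants and integrating against $\pi_j(dL)/w_j$, we obtain
\begin{equation}\label{rec}
m_A(u)=\sum_j\int\pi_j(dL)\sum_{\mathcal P}w_j^{|\mathcal P|-1}\prod_{C\in\mathcal P}\kappa_C,
\end{equation}
where $\mathcal P$ runs over the partitions of $A$. The function $m_A$ occurs on the right only in the one-block partition, where it contributes $(f*m_A)(u)$. Thus $m_A=f*m_A+\sigma_A$, where $\sigma_A$ collects the remaining terms. Since $m_A$ is locally bounded and $\rho<1$, iteration gives $m_A=U*\sigma_A$.

If $A=\{i\}$, then $\sigma_A(u)=\sum_j\int a_i(j,L,u)\,\pi_j(dL)$ does not depend on $w$. If $|A|\ge2$, every block occurring in $\sigma_A$ is a proper subset of $A$. By induction, each term of $\sigma_A$ is then a form of degree
\[
|\mathcal P|-1+\sum_{C\in\mathcal P}(|C|-1)=|A|-1.
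\]
Convolution with $U$ preserves this property, and \eqref{claim} follows.

Let $\zeta(v)$ be the total weight of the jobs present whose remaining span exceeds $v\ge0$, so that $Z=\zeta(0)$. The variables $\zeta(v)$ and $w_kN_k$ are of the type $Y_a$, with scores $1\{s+v<L\}$ and $1\{j=k,\ s<L\}$. By \eqref{cycle} and \eqref{claim}, the stationary mean of a product of $n$ such variables is a form of degree $n$. A form is nondecreasing in each coordinate. Its value at $w=g$ therefore lies between its values at $(g_{\min},\ldots,g_{\min})$ and $(g_{\max},\ldots,g_{\max})$. At these two points the queue lengths have the law \eqref{PS}. This proves \eqref{momN}.

Now let a tagged class $k$ job with span $\ell=x/g_k$ arrive to $\mathcal S(w)$ in steady state. Since the arrivals are Poisson, the profile $\zeta$ that it finds has the stationary law. Its sojourn time is $\mathcal V=\int_0^\ell Z(u)\,du$. The jobs present just after its arrival contribute $w_k+\zeta(v)$ to $Z(v)$ for $v<\ell$. Given $\zeta$, the families founded by their children form a Poisson process with intensity $(w_k+\zeta(v))\,dv\otimes\mathbb N$ on $[0,\ell)$. The $n$th conditional cumulant of $\mathcal V$ is therefore
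\[
\int_0^\ell\big(w_k+\zeta(v)\big)\,e_n(\ell-v)\,dv,\qquad
e_n(s)=1\{n=1\}+\mathbb N\Big(\int_0^sZ(u)\,du\Big)^n.
\]
It follows that
\begin{equation}\label{Vmom}
\E\,\mathcal V^n=\sum_{\mathcal P}\int_{[0,\ell]^{\mathcal P}}
\E\Big[\prod_{C\in\mathcal P}\big(w_k+\zeta(v_C)\big)\Big]\prod_{C\in\mathcal P}e_{|C|}(\ell-v_C)\,dv_C,
\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\ldots,n\}$. By \eqref{claim} with the score $\min(s,L)$, each $e_n(s)$ is a form of degree $n-1$. The expectation inside \eqref{Vmom} is a form of degree $|\mathcal P|$. Hence $\E\,\mathcal V^n$ is a form of degree $n$.

At $w=(\alpha,\ldots,\alpha)$, the variable $\mathcal V$ is the sojourn time of a job of size $y=\alpha x/g_k$ in an $M/G/1$-PS queue with load $\rho$. For that queue, Cheung, van den Berg and Boucherie \cite{CBB} proved that
\[
\Big(\frac{y}{1-\rho}\Big)^n\le\E\,\mathcal V^n\le y^n\,\E(G+1)^n .
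\]
(Both are instances of Jensen's inequality, because under PS the number of other jobs has the law of $G$ at each virtual time of the sojourn.) Taking $\alpha=g_{\min}$ and $\alpha=g_{\max}$ yields \eqref{momV}, and Theorem \ref{th5} is proved.

We turn to Theorem \ref{th1}, and take $w=g$ from now on. Let $z(v)=\E\,\zeta(v)$ for $v\ge0$ and $z(v)=0$ for $v<0$. By \eqref{momN}, $z$ is bounded. Equation \eqref{rec} with the single score $1\{s<L\}$ gives $\mathbb N\,Z(u)=q(u)$, so that $e_1=W$. With $n=1$, \eqref{Vmom} becomes
\begin{equation}\label{Tz}
T_k(x)=g_k\int_0^\ell W(u)\,du+\int_0^\ell(U*z)(u)\,du.
\end{equation}

To find $z$, fix $a\ge0$ and follow, in real time, the quadratic function of the state
\[
\Phi_a=\int_0^\infty\zeta(v)\,\zeta(v+a)\,dv.
\]
Between arrivals the profile $\zeta$ moves to the left at speed $1/Z$. Thus $\Phi_a$ decreases continuously, at rate $\zeta(0)\zeta(a)/Z=\zeta(a)$, and this rate is also correct when the queue is empty. The arrival of a class $j$ job with span $L$ adds $\chi=g_j1_{[0,L)}$ to $\zeta$, and increases $\Phi_a$ by
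\[
\int_0^\infty\big[\zeta(v)\chi(v+a)+\chi(v)\zeta(v+a)+\chi(v)\chi(v+a)\big]\,dv.
\]
When we integrate against the arrival rates, $\chi$ becomes $f$ and the last term becomes $\gamma(a)$. Over a regeneration cycle the total increase of $\Phi_a$ equals its total decrease. We take expectations, apply the compensation formula for the Poisson arrivals (all terms are nonnegative), and divide by the mean cycle length. This gives
\begin{equation}\label{bal}
z(a)=\int_0^\infty\big[z(v)f(v+a)+f(v)z(v+a)\big]\,dv+\gamma(a),\qquad a\ge0.
\end{equation}

Write $\varphi^\vee$ for the reflection of a function or measure $\varphi$ in the origin. The integral in \eqref{bal} is the value at $a$ of the even function $f*z^\vee+f^\vee*z$. Hence, almost everywhere on $\mathbb R$,
\[
(\delta-f^\vee)*z+(\delta-f)*z^\vee=\gamma.
\]
We convolve this identity between bounded functions with the finite measure
\begin{equation}\label{Rdef}
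R=U*U^\vee=\delta+r,\qquad r(t)=q(|t|)+\int_0^\infty q(v)\,q(v+|t|)\,dv.
\end{equation}
(Up to a constant, $R$ is the covariance measure of the self-exciting process of Hawkes \cite{HA} with kernel $f$.) Since $U*(\delta-f)=\delta$, the result is
\[
U*z+(U*z)^\vee=R*\gamma.
\]
The second term on the left vanishes on $(0,\infty)$. So \eqref{Tz} becomes
\begin{equation}\label{TR}
T_k(x)=g_k\int_0^\ell W(u)\,du+\int_0^\ell(R*\gamma)(u)\,du,\qquad \ell=x/g_k.
\end{equation}
The laws of $X$ and $X'-X$ are $(1-\rho)U$ and $(1-\rho)^2R$, so this is \eqref{mean}.

\section{Monotonicity results}

We begin with Theorem \ref{th2}. After rescaling $\wt g$ we may assume that $\wt g_k=g_k$ and that $\wt g_j\ge g_j$ for all $j$, with at least one strict inequality. Then $\ell$ is the same for both weight vectors, and we compare the two terms of \eqref{TR} separately. From \eqref{fdef} and \eqref{gdef},
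\begin{align}
F(u):=\int_0^uf(v)\,dv&=\sum_j\lambda_j\,\E\min(B_j,g_ju),\label{Fint}\\
\int_0^u\gamma(v)\,dv&=\sum_j\lambda_j\int_0^{g_ju}\E(B_j-y)^+\,dy.\label{Gint}
\end{align}
Both expressions are nondecreasing in every weight. Moreover $\wt F(u)>F(u)$ for all $u>0$, because the service times have unbounded support. The resolvent identity
\begin{equation}\label{res}
\wt U-U=\wt U*U*(\wt f-f)
\end{equation}
now gives $\wt W-W=\wt U*U*(\wt F-F)\ge\wt F-F>0$ on $(0,\infty)$. The first term of \eqref{TR} is thus strictly larger under $\wt g$.

For the second term we use the peakedness order of Birnbaum \cite{BI}. Put $I_t=[-t,t]$. For symmetric measures we write $\varphi\preceq\psi$ if $\varphi(I_t)\le\psi(I_t)$ for all $t\ge0$. We call a symmetric measure $\eta$ \emph{unimodal} if it consists of a possible atom at $0$ and a density that is nonincreasing on $(0,\infty)$. For such a measure,
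\begin{equation}\label{uni}
y\mapsto\eta(I_t-y)\quad\text{is even, and nonincreasing on }[0,\infty).
\end{equation}
The upper level sets of this function are symmetric intervals. Integrating it against $\varphi$ and $\psi$ therefore shows that
\begin{equation}\label{birn}
\varphi\preceq\psi\quad\text{implies}\quad\eta*\varphi\preceq\eta*\psi .
\end{equation}

It is clear from \eqref{gdef} that $\gamma$ is unimodal. We next show that $R$ is unimodal, which is where the IMRL assumption is needed. The function
\[
\int_u^\infty f(v)\,dv=\sum_j\lambda_j\,\E(B_j-g_ju)^+
\]
is a sum of log-convex functions, and hence is log-convex. Shanthikumar \cite{SH} proved the following: if independent, identically distributed positive variables have a log-convex survival function, then so does the sum of an independent geometric number of them. Thus $\Prob[X>u]$ is log-convex, and in particular convex, on $(0,\infty)$. The density $q$ in \eqref{Udef} is therefore nonincreasing, and \eqref{Rdef} shows that $R$ is unimodal. The same argument applies to $\wt R$.

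The main step is to prove that $R\preceq\wt R$. Convolving \eqref{res} with $\wt U^\vee+U^\vee$ gives
\begin{equation}\label{key}
\wt R-R+\big(\wt U*U^\vee-U*\wt U^\vee\big)=\big(U*\wt R+\wt U*R\big)*(\wt f-f).
\end{equation}
The two measures in parentheses on the left are reflections of each other, so they give the same mass to $I_t$. Evaluating \eqref{key} on $I_t$, we obtain
\begin{equation}\label{diff}
\wt R(I_t)-R(I_t)=\int_0^\infty H(y)\,\big[\wt f(y)-f(y)\big]\,dy,
\end{equation}
where
\[
H(y)=\int\wt R(I_t-y-v)\,U(dv)+\int R(I_t-y-v)\,\wt U(dv).
\]
Both $U$ and $\wt U$ are carried by $[0,\infty)$. By \eqref{uni}, the bounded nonnegative function $H$ is thus nonincreasing on $[0,\infty)$. It is a mixture of indicators of intervals with left endpoint $0$, and $\wt f-f$ has a nonnegative integral over each such interval by \eqref{Fint}. So \eqref{diff} is nonnegative, and $R\preceq\wt R$.

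We also have $\gamma\preceq\wt\gamma$ by \eqref{Gint}. Applying \eqref{birn}, first with $\eta=\gamma$ and then with $\eta=\wt R$, we find that
\[
R*\gamma\ \preceq\ \wt R*\gamma\ \preceq\ \wt R*\wt\gamma .
\]
The second term of \eqref{TR} equals $\frac12(R*\gamma)(I_\ell)$, so it is at least as large under $\wt g$. This proves that $\wt T_k(x)>T_k(x)$. The last assertion of Theorem \ref{th2} follows by raising only $g_j$, or by lowering only $g_k$.

For Theorem \ref{th3} we combine this with the conservation law for the workload (cf.\ \cite{AABN}). The remaining work of a class $k$ job of size $b$, integrated over its sojourn, is $\int_0^b\mathcal V_k(x)\,dx$. Summing over jobs gives the mean workload, which is the same for every work-conserving discipline. By the Pollaczek--Khinchine formula,
\begin{equation}\label{cons}
\sum_k\lambda_k\int_0^\infty T_k(x)\,\Prob[B_k>x]\,dx=\frac{\sum_j\lambda_j\E B_j^2}{2(1-\rho)}.
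\end{equation}
On the other hand, Little's law gives
\begin{equation}\label{little}
\sum_kc_k\,\E N_k=\sum_k\lambda_k\int_0^\infty c_kh_k(x)\,T_k(x)\,\Prob[B_k>x]\,dx,
\end{equation}
which is finite by \eqref{momN}.

Up to a common factor, we can pass from $g$ to $\wt g$ in $K-1$ steps. Step $l$ multiplies the weights of the classes $1,\ldots,l$ by
\[
\beta_l=\frac{\wt g_l/\wt g_{l+1}}{g_l/g_{l+1}}\ge1.
\]
Consider a step with $\beta_l>1$, and let $\Delta_k(x)$ be the change that it causes in $T_k(x)$. Theorem \ref{th2} gives $\Delta_k(x)>0$ for $k>l$. Applied with the two weight vectors interchanged, it gives $\Delta_k(x)<0$ for $k\le l$. The right side of \eqref{cons} does not change, so the change in \eqref{little} equals
\begin{equation}\label{change}
\sum_k\lambda_k\int_0^\infty\big[c_kh_k(x)-\theta_l\big]\,\Delta_k(x)\,\Prob[B_k>x]\,dx.
\end{equation}
By \eqref{haz}, the bracket is nonnegative for $k\le l$ and nonpositive for $k>l$. Every term of \eqref{change} is therefore nonpositive, and \eqref{cost} holds in case 2. In case 1 we have $h_k=\mu_k$ and may take $\theta_l=c_l\mu_l$. If $c_1\mu_1>c_K\mu_K$, at least one bracket is a nonzero constant, and \eqref{change} is negative. This proves Theorem \ref{th3}.

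We finally construct the example in Theorem \ref{th4}. Write $\lambda=\lambda_2$, and let $U_0$, $q_0$, $R_0$ and $r_0$ be the quantities in \eqref{Udef} and \eqref{Rdef} for class 2 alone. For this class $f(u)=\lambda(1+u)e^{-u}$, so $q_0$ has the Laplace transform
\[
\frac{\lambda(s+2)}{s^2+(2-\lambda)s+1-2\lambda}=\frac{\lambda}{s}+\frac{\lambda^2}{s^2}+O(s^{-3}),\qquad s\to\infty.
\]
Thus $q_0$ is a linear combination of two decaying exponentials, with $q_0(0)=\lambda$ and $q_0'(0)=\lambda^2$. From \eqref{Rdef},
\[
r_0'(0+)=q_0'(0)+\int_0^\infty q_0(v)\,q_0'(v)\,dv=\frac{\lambda^2}{2}>0,
\]
so $R_0$ is not unimodal. Fix $x>0$ with $r_0'(x)>0$. Let $M$ be the odd function with $M(y)=\frac12R_0(I_y)$ for $y>0$. It is bounded, it is smooth near $x$, and $M''(x)=r_0'(x)$.

Give class 1 the arrival rate $n^{-2}$, exponential service times with mean $n\varepsilon$, and the weight $n\beta$, where $\beta\in\{1,2\}$. Its load is $\varepsilon/n$. For fixed $\varepsilon$, the measures $U$ and $R$ therefore converge in total variation to $U_0$ and $R_0$ as $n\to\infty$. The contribution of class 1 to $\gamma(u)$ is $\beta\varepsilon\,e^{-\beta|u|/\varepsilon}$ for every $n$. This is $2\varepsilon^2$ times the density of $\varepsilon S/\beta$, where $S$ has density $\frac12e^{-|s|}$. Since $M$ is odd and $S$ is symmetric, \eqref{TR} yields
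\begin{equation}\label{limit}
\lim_{n\to\infty}T_2(x)=\frac{x}{1-2\lambda}+2\varepsilon^2\,\E\,M\Big(x+\frac{\varepsilon S}{\beta}\Big).
\end{equation}
Here the first term is the PS mean sojourn time for class 2 alone. Now $S$ has mean zero, variance $2$ and exponential tails, so Taylor's formula gives
\[
\E\,M\Big(x+\frac{\varepsilon S}{\beta}\Big)=M(x)+\frac{\varepsilon^2}{\beta^2}\,r_0'(x)+o(\varepsilon^2),\qquad\varepsilon\to0.
\]
For small $\varepsilon$, the limit \eqref{limit} is thus strictly smaller for $\beta=2$ than for $\beta=1$. Fixing such an $\varepsilon$ and then taking $n$ large proves Theorem \ref{th4}.

\section{Asymptotic results for $t\to\infty$}

We prove Theorem \ref{th6} by combining \eqref{momV} with a law of large numbers for $\mathcal V_k(x)$. The splitting according to the size of the tagged job follows Guillemin, Robert and Zwart \cite{GRZ}.

Let $V_0$ be the work found by the tagged job, and let $A(t)$ be the work brought by other jobs in the next $t$ time units. The server is busy while the tagged job is present, so
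\[
x\le\mathcal V_k(x)\le x+V_0+A\big(\mathcal V_k(x)\big).
\]
Since $A(t)/t\to\rho$, we have $\limsup_{x\to\infty}\mathcal V_k(x)/x\le1/(1-\rho)$ almost surely. By \eqref{momV}, the variables $\mathcal V_k(x)/x$ have bounded second moments, and so they are uniformly integrable. Hence
\[
\E\Big(\frac{\mathcal V_k(x)}{x}-\frac{1}{1-\rho}\Big)^+\to0.
\]
The first term of \eqref{mean} alone shows that $\liminf_{x\to\infty}T_k(x)/x\ge1/(1-\rho)$. The mean of the negative part therefore also tends to zero, and
\begin{equation}\label{lln}
\frac{\mathcal V_k(x)}{x}\to\frac{1}{1-\rho}\quad\text{in probability, as }x\to\infty.
\end{equation}

Write $Q(t)=\Prob[B_k>t]$, and let $-\nu$ be its index of regular variation. Then $\nu\ge1$, because $\E B_k<\infty$. Fix an integer $n>\nu$ and a number $0<\varepsilon<(1-\rho)/2$. By \eqref{momV} and Markov's inequality, there is a constant $C$ such that $\Prob[\mathcal V_k(x)>t]\le C(x/t)^n$ for all $x,t>0$. The process $\mathcal V_k(\cdot)$ is nondecreasing and independent of $B_k$. Splitting the range of $B_k$ at $\varepsilon t$ and at $(1-\rho-\varepsilon)t$, we obtain
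\begin{align}\label{split}
\Prob[\mathcal V_k>t]\le{}&Ct^{-n}\,\E\big[B_k^n;\,B_k\le\varepsilon t\big]\nonumber\\
&+Q(\varepsilon t)\,\Prob\big[\mathcal V_k((1-\rho-\varepsilon)t)>t\big]+Q\big((1-\rho-\varepsilon)t\big).
\end{align}
Karamata's theorem (see \cite{BGT}) gives $\E[B_k^n;\,B_k\le y]\sim\frac{\nu}{n-\nu}\,y^nQ(y)$ as $y\to\infty$. The second term in \eqref{split} is $o(Q(t))$ by \eqref{lln}. Thus
\[
\limsup_{t\to\infty}\frac{\Prob[\mathcal V_k>t]}{Q(t)}\le\frac{C\nu}{n-\nu}\,\varepsilon^{n-\nu}+(1-\rho-\varepsilon)^{-\nu}.
\]
In the other direction,
\[
\Prob[\mathcal V_k>t]\ge Q\big((1-\rho+\varepsilon)t\big)\,\Prob\big[\mathcal V_k((1-\rho+\varepsilon)t)>t\big],
\]
and the last factor tends to one by \eqref{lln}. Letting $\varepsilon\to0$, we conclude that $\Prob[\mathcal V_k>t]\sim(1-\rho)^{-\nu}Q(t)$. This is \eqref{tail}.

\section{Discussion}

We have proved the Kim--Kim conjecture for all loads and any number of classes, and extended it to holding costs, to IMRL service times with ordered hazard rates, and to weighted random order of service. We have also obtained moment bounds for DPS that depend only on the loads and the weights.

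It is useful to set these results beside those for PS. There $T_k(x)=x/(1-\rho)$ and the queue lengths have the law \eqref{PS}, for every service time distribution. Under DPS the distributions matter, but Theorem \ref{th5} limits their effect on an $n$th moment of the queue lengths to a factor $(g_{\max}/g_{\min})^n$, uniformly in the load. The tail \eqref{tail} is the same as under PS. In contrast, the direction in which $T_k(x)$ responds to a change of weights does depend on the distributions. In our proof it is governed by the measure $R$, which is unimodal for IMRL service times and is not unimodal in the example of Theorem \ref{th4}.

Several questions are left open. Theorem \ref{th2} compares means, and we do not know whether the sojourn times are stochastically ordered in the exponential case. Theorem \ref{th4} concerns jobs of a given size, so it does not decide whether the mean workload of each class is monotone in the weights for arbitrary service times. Finally, the branching structure in section 3 requires Poisson arrivals, and Theorem \ref{th6} does not cover the renewal arrivals allowed in \cite{BOZ}.

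\end{document}
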